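\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Twisting and flipping Heegaard surfaces without open books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Our main result is the following.

\begin{theorem}\label{theorem:twist}
For every $g \geq 4$ there is a closed orientable $3$-manifold $M = X \cup_T Y$, where $T$ is an essential torus and $X$ and $Y$ are hyperbolic, with a strongly irreducible Heegaard surface $H$ of minimal genus $g$, such that:
\begin{enumerate}
\item every Dehn twist along $T$ takes $H$ to an isotopic surface;
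\item neither $X$ nor $Y$ fibers over the circle;
\item no surface isotopic to $H$ meets $X$ or $Y$ in two pages of an open book decomposition of that piece.
\end{enumerate}
\end{theorem}

Twisting along a torus is the standard way to look for infinitely many Heegaard splittings of one genus; see Bachman and Derby-Talbot \cite{bd}. The twist can be undone if the surface meets one side of the torus in a fiber, or in two pages of an open book, by pushing that part of the surface around the fibration. Bachman conjectured that, for a strongly irreducible splitting and a separating essential torus, twisting produces infinitely many isotopy classes unless one of these two things happens \cite[Conjecture 1.3]{gordon}. Theorem \ref{theorem:twist} disproves this conjecture.

Rubinstein asked a question of the same kind. A Heegaard splitting can be \textbf{flipped} if some isotopy of the manifold interchanges the two handlebodies. A splitting made of two pages of an open book can be flipped by turning the pages, and he asked whether the converse holds \cite[Problem 21]{rubinstein}. It does not, even for strongly irreducible splittings.

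\begin{theorem}\label{theorem:flip}
Let $a_1, a_2, a_3 \geq 3$ and $e \geq 2$ be integers, and let $M$ be the Seifert fibered space over $S^2$ with invariants $1/a_1$, $1/a_2$ and $e + 1/a_3$. Then $M$ has a strongly irreducible genus two Heegaard splitting which can be flipped, but whose surface is not the union of two pages of an open book.
\end{theorem}

\begin{remark}
In Theorem \ref{theorem:twist} the twists form a subgroup $\Z^2$ of the mapping class group of $M$, so part (1) does not hold for a trivial reason. Indeed, a non-trivial twist acts on $\pi_1 M$ as the identity on $\pi_1 X$, and as conjugation by a non-trivial peripheral element on $\pi_1 Y$. This is not inner, as both groups have trivial center.

The manifolds in Theorem \ref{theorem:flip} are non-Haken, but not hyperbolic. We do not decide Rubinstein's question for irreducible splittings of hyperbolic manifolds. A second version of his question concerns infinite automorphism groups; for this see Johnson \cite{johnson1} and Iguchi and Koda \cite{ik}.
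\end{remark}

\subsection{Acknowledgements}

Joining surfaces of different slopes across $T \times I$, as in Section \ref{section:main}, is an old idea. It occurs for graph manifolds in the work of Morimoto \cite{morimoto} and Schultens \cite{schultens1}, and is related to the tangencies studied by Bachman, Schleimer and Sedgwick \cite{bss} and to Johnson's flipped squares \cite{johnson2}. Our use of curves far from a disc set follows Hempel \cite{hempel} and Minsky, Moriah and Schleimer \cite{mms}.

The isotopies in Lemma \ref{lemma:flip} go back to Boileau, Collins and Zieschang \cite{bcz}, and flippable splittings of Seifert fibered spaces have been studied by Schultens \cite{schultens2}. We claim no novelty for the flips themselves. The point of Theorem \ref{theorem:flip} is the absence of an open book. Lemma \ref{lemma:pretzel} can also be deduced from Stoimenow's classification of alternating links of braid index three \cite{stoimenow}; we give a direct calculation.

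\subsection{Outline}

The pieces $X$ and $Y$ are exteriors of knots lying on Heegaard surfaces. Each therefore contains a surface with two boundary curves which cuts it into two handlebodies. We glue $X$ to $Y$ so that the two boundary slopes meet once, and join the surfaces by a four-holed sphere in a collar of $T$. The resulting Heegaard surface is vertical in one slope at one end of the collar, and vertical in the other slope at the other end. So it is preserved by twists in two independent directions.

The work lies in the remaining properties. In Section \ref{section:blocks} we choose the knots to be far from the disc sets in the curve complex. This makes the pieces hyperbolic, and leaves only one boundary slope for essential surfaces of small complexity. In Section \ref{section:strong} we prove strong irreducibility by examining arcs in the four-holed sphere.

In Section \ref{section:book} we suppose that $H$ meets $X$ in two pages. Then it meets $Y$ in an incompressible surface, which determines the slope. Filling $X$ along that slope gives a closed manifold with an open book whose page is as small as homology allows, and the linking form rules this out.

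Section \ref{section:flip} proves Theorem \ref{theorem:flip}, and is independent of the other sections.

\section{The main argument.}\label{section:main}

\subsection{Preliminaries.}

A Heegaard splitting $V \cup_H W$ is \textbf{strongly irreducible} if the boundary of every essential disc in $V$ meets the boundary of every essential disc in $W$.

Let $X$ be a compact connected orientable $3$-manifold whose boundary is empty or a torus. An \textbf{open book} for $X$ is a non-empty link $C$ in the interior, the binding, together with a fibration of $X - C$ over the circle. The fibration must be the angular coordinate near $C$, and must restrict to a fibration of $\d X$. The closures of the fibers are the \textbf{pages}. They are connected, and two pages cut $X$ into two product regions. A properly embedded surface is \textbf{essential} if it is orientable, incompressible, boundary incompressible and not boundary parallel.

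Let $\Sigma$ be a closed orientable surface of genus at least two, and let $d$ be distance in its curve complex. Recall that $d(x,y) \leq |x \cap y| + 1$. If $\Sigma$ bounds a handlebody $U$, then $\D(U)$ is the set of essential curves bounding discs in $U$. If $S$ is a non-annular subsurface, then $\pi_S(x)$ is the set of arcs of $x \cap S$, with $x$ in minimal position with respect to $\d S$. We need the following results.

\begin{itemize}
\item[(C1)] There are curves arbitrarily far from $\D(U)$ \cite{hempel}.
\item[(C2)] The set $\D(U)$ is quasiconvex \cite{mm3}.
\item[(C3)] If every vertex of a geodesic meets a proper essential subsurface $S$ essentially, then the projection of the geodesic to $S$ has uniformly bounded diameter. Here $S$ may be an annulus \cite{mm2}. Powers of a pseudo-Anosov map of $S$, or of the Dehn twist if $S$ is an annulus, move bounded sets of projections arbitrarily far \cite{mm1,mm2}.
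\item[(C4)] Let $G$ be a connected orientable incompressible surface, properly embedded in $U$ and not boundary parallel. Then $d(q, \D(U)) \leq 2 - \chi(G)$ for each component $q$ of $\d G$ \cite[Section 2]{scharlemann}.
\end{itemize}

By (C2) and (C3), if a curve $K$ is sufficiently far from $\D(U)$, then $\D(U)$ has bounded projection both to an annular neighbourhood of $K$ and, if $K$ is non-separating, to the complement of $K$.

\begin{definition}\textbf{Blocks.}

Let $N = U \cup_\Sigma U'$ be a Heegaard splitting of genus $h \geq 2$ of a closed orientable manifold. Let $K \subset \Sigma$ be a non-separating curve, let $X$ be its exterior, and let $S = \Sigma \cap X$. Given $n \geq 1$, we call $X$ an \textbf{$n$-block} of genus $h$ if:
\begin{itemize}
\item[(B1)] $N$ has the homology and linking form of the connected sum of $L(5,2)$ and $h-1$ copies of $L(5,1)$;
\item[(B2)] $K$ is null-homologous in $U$;
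\item[(B3)] $K$ is at distance at least $3n+6$ from both $\D(U)$ and $\D(U')$;
\item[(B4)] no arc of $\pi_S(\D(U))$ can be isotoped off an arc of $\pi_S(\D(U'))$.
\end{itemize}
\end{definition}

We identify $U \cap X$ with $U$, and the annulus $U \cap \d X$ with a neighbourhood of $K$ in $\d U$, and similarly for $U'$. By (B2) the slope of $\d S$ bounds an oriented surface in $U$, so we call this slope the \textbf{longitude}. It follows that $H_1(X) = H_1(N) \oplus \Z$, where the last factor is generated by the meridian.

\subsection{The main argument.}

Write $g = g_X + g_Y$ with $g_X, g_Y \geq 2$, and put $n = 2g-2$. Let $X$ and $Y$ be $n$-blocks of genera $g_X$ and $g_Y$. We use subscripts for their data, as in $N_X$, $U_X$ and $S_X$.

Let $T = \R^2/\Z^2$, with coordinates $(u,v)$. Set
\[ A = \{0 \leq u \leq \tfrac12\}, \qquad B = \{0 \leq v \leq \tfrac12\}, \]
and let $A'$ and $B'$ be the complementary closed annuli. Form
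\[ M = X \cup (T \times [-1,1]) \cup Y \]
as follows. Attach $X$ to $T \times \{-1\}$ so that $U_X$ meets it in $A$, and the curves of constant $v$ are meridians. Attach $Y$ to $T \times \{1\}$ so that $U_Y$ meets it in $B$, and the curves of constant $u$ are meridians. Thus the longitude of each block is glued to the meridian of the other, and
\begin{equation}\label{eq:homology}
H_1(M) = H_1(N_X) \oplus H_1(N_Y) = (\Z/5)^g.
\end{equation}
The image of $H_1(X)$ is the first summand, and that of $H_1(Y)$ is the second. Define
\begin{align*}
V &= U_X \cup (A \times [-1,0]) \cup (B \times [0,1]) \cup U_Y, \\
W &= U'_X \cup (A' \times [-1,0]) \cup (B' \times [0,1]) \cup U'_Y.
\end{align*}
Then $V$ is a boundary connected sum of copies of $U_X$ and $U_Y$, along the disc $D_V = (A \cap B) \times \{0\}$. Likewise $W$ is a boundary connected sum along $D_W = (A' \cap B') \times \{0\}$. So $H = \d V = \d W$ is a Heegaard surface of genus $g$, and this genus is minimal by (\ref{eq:homology}).

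Theorem \ref{theorem:twist} rests on four lemmas:
\begin{itemize}
\item[\ref{lemma:exist}:] Blocks exist.
\item[\ref{lemma:hyperbolic}:] Blocks are hyperbolic, and do not fiber.
\item[\ref{lemma:strong}:] The surface $H$ is strongly irreducible.
\item[\ref{lemma:book}:] The surface $H$ cannot meet either block in two pages of an open book.
\end{itemize}

Given these, only part (1) of the theorem remains. The twist in the $v$ direction supported in $T \times [-1,-\frac12]$ preserves $V$. So does the twist in the $u$ direction supported in $T \times [\frac12,1]$. Up to isotopy these two maps generate all Dehn twists along $T$, which proves part (1).

\section{Blocks.}\label{section:blocks}

\begin{lemma}\label{lemma:exist}
For all $h \geq 2$ and $n \geq 1$ there is an $n$-block of genus $h$.
\end{lemma}

\begin{proof}
Start with the standard genus $h$ splitting of the connected sum in (B1), and let $K$ be a non-separating curve in $\D(U)$. Then (B1) and (B2) hold. These conditions depend only on the kernels of the maps from $H_1(\Sigma)$ to $H_1(U)$ and $H_1(U')$. They therefore persist if we reglue either handlebody by a product of twists in separating curves.

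Fix a large number $R \geq 3n+6$. Every curve is within distance one of a separating curve. So by (C1) there is a separating curve $s$ which crosses $K$, with $d(s, \D(U)) > R$. As $R$ is large, $\D(U)$ has bounded projection to the annulus about $s$. Let $t_s$ be the twist in $s$. If $m$ is large, then (C3) shows that every geodesic from $K$ to a curve $t_s^m(x)$, with $x \in \D(U)$, has a vertex within distance one of $s$. Hence
\[ d(K, t_s^m(x)) \geq d(s, t_s^m(x)) - 1 = d(s,x) - 1 \geq R. \]
Reglue $U$ by $t_s^m$, and treat $U'$ in the same way. Now (B3) holds, and both disc sets have bounded projection to $S$.

Finally, choose a non-peripheral curve $s_1$ in $S$ which separates $\Sigma$. Let $s_2$ be its image under a high power of a pseudo-Anosov map of $S$. Then $s_2$ also separates $\Sigma$, and $s_1$ and $s_2$ fill $S$. So $t_{s_1} t_{s_2}^{-1}$ is pseudo-Anosov on $S$ \cite{thurston2}. Regluing $U'$ by a high power of this map gives (B4), by (C3). The map fixes $K$, so (B3) still holds.
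\end{proof}

\begin{lemma}\label{lemma:hyperbolic}
A block $X$ does not fiber over the circle. It has incompressible boundary, and its interior is hyperbolic.
\end{lemma}

\begin{proof}
By (B3) the surface $S$ is incompressible in both $U$ and $U'$. So $X$ is irreducible, and $\pi_1 X$ contains the non-abelian group $\pi_1 S$. Thus $X$ is not a solid torus, and $\d X$ is incompressible.

The group $H^1(X) \cong \Z$ is generated by the class $\phi$ dual to a surface in $U$ bounded by the longitude. This class vanishes on $U'$. So the infinite cyclic cover contains infinitely many disjoint copies of $U'$, each attached to the rest along a copy of $S$. The subgroup $\pi_1 S$ of $\pi_1 U'$ is proper, as the ranks are $2h-1$ and $h$. Any finite set of loops in the cover misses one of these copies, and so lies in a proper factor of an amalgamated product. Hence $\ker \phi$ is not finitely generated, and $X$ does not fiber.

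Let $F$ be an incompressible torus meeting $S$ minimally. Handlebodies contain no incompressible tori, so $S$ cuts $F$ into incompressible annuli, whose boundaries miss $K$. By (C4) and (B3), each annulus is parallel to an annulus in the boundary of its handlebody. By minimality that annulus contains $K$. Hence $F$ lies in a collar of $\d X$, and is boundary parallel.

By Thurston's theorem \cite{thurston1}, $X$ is hyperbolic or Seifert fibered. An atoroidal Seifert fibered space with one boundary torus has a Seifert fibering over a disc, and so fibers over the circle. Therefore $X$ is hyperbolic.
\end{proof}

\begin{lemma}\label{lemma:slope}
Let $F$ be a connected essential surface with non-empty boundary in an $n$-block $X$. If $\chi(F) \geq -n$, then the slope of $\d F$ is the longitude.
\end{lemma}

\begin{proof}
Suppose not. Make $\d F$ and the longitudes straight lines on $\d X$, and make $F$ transverse to $S$ with as few circles of intersection as possible. Each such circle is then essential in both surfaces.

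As $F$ is essential, a path in $F$ which is homotopic into $\d X$, relative to its endpoints, is homotopic in $F$ into $\d F$. Also $\d X$ is $\pi_1$-injective. In the universal cover of $\d X$, a longitude meets each lift of $\d F$ only once. Together these facts give:
\begin{itemize}
\item[$(*)$] No subarc of a longitude is homotopic, relative to its endpoints, into $F$.
\end{itemize}
In particular, every arc of $F \cap S$ is essential in $S$.

The surface $S$ cuts $F$ into incompressible pieces $G$, each properly embedded in $U$ or $U'$. The boundary of $G$ is in minimal position with respect to $K$. Put $c(G) = |\d G \cap K|$. This is also the number of arcs of $F \cap S$ in $\d G$, so
\[ \chi(F) = \sum_G \big( \chi(G) - \tfrac12 c(G) \big). \]
A piece which is a disc has $c(G) > 0$, so it is an essential disc, and $c(G) \geq 2$ by (B3). Thus every term in the sum is at most zero, and so every term is at least $-n$.

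Choose a piece $G \subset U$ with $c(G) > 0$, and a component $q$ of $\d G$ which meets $K$. Then $c(G) \leq 2n+2$ and $\chi(G) \geq -n$. If $G$ were parallel to a subsurface of $\d U$, an arc of $K$ in that subsurface would contradict $(*)$. So (C4) applies, and
\[ d(K, \D(U)) \leq d(K,q) + d(q, \D(U)) \leq (2n+3) + (n+2). \]
This contradicts (B3).
\end{proof}

\section{The splitting is strongly irreducible.}\label{section:strong}

The purpose of this section is to establish:

\begin{lemma}\label{lemma:strong}
The splitting $M = V \cup_H W$ is strongly irreducible.
\end{lemma}

Let $Q = H \cap (T \times [-1,1])$, so that $H = S_X \cup Q \cup S_Y$. The surface $Q$ consists of the four annuli $\d A \times [-1,0]$ and $\d B \times [0,1]$, and the two squares $A \cap B'$ and $A' \cap B$ at level $0$. It is connected, has Euler characteristic $-2$ and has four boundary curves, so it is a four-holed sphere.

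Each of the curves $\d D_V$ and $\d D_W$ separates $\d S_X$ from $\d S_Y$ in $Q$. They cross at the four points of $\d A \cap \d B$, and cut $Q$ into the two squares and four annuli listed above. There are no bigons, so the two curves fill $Q$. In particular, no essential arc of $Q$ can be isotoped off each of them.

\begin{definition}\textbf{$V$-arcs and $W$-arcs.}

A \textbf{$V$-arc} is an essential arc in $Q$ which misses $\d D_V$. Its ends both lie in $\d S_X$, or both lie in $\d S_Y$. It is a \textbf{loop} if its ends lie on the same curve, and otherwise it is a \textbf{seam}. We define $W$-arcs in the same way, using $\d D_W$.
\end{definition}

\begin{lemma}\label{lemma:arcs}
Let $x$ be a $V$-arc or the curve $\d D_V$, and let $y$ be a $W$-arc or the curve $\d D_W$. If $x$ and $y$ are disjoint, then they are seams joining the same pair of curves.
\end{lemma}

\begin{proof}
As $\d D_V$ and $\d D_W$ fill, both $x$ and $y$ are arcs. Say the ends of $x$ lie in $\d S_X$. A regular neighbourhood of $x \cup \d S_X$ in $Q$ has a boundary curve isotopic to $\d D_V$. The arc $y$ must meet this curve, so its ends also lie in $\d S_X$.

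Write $\d S_X = \beta_1 \cup \beta_2$, and suppose that $x$ is a loop based at $\beta_1$. It cuts off an annulus which contains $\beta_2$ and misses $\d D_V$. The arc $y$ cannot lie in this annulus, so $y$ is also a loop based at $\beta_1$. Then $y$ cuts off an annulus which contains $\beta_2$ and misses $\d D_W$. This second annulus contains $x$, a contradiction. So $x$ is a seam, and by symmetry so is $y$.
\end{proof}

\begin{lemma}\label{lemma:waves}
Let $\Delta$ be an essential disc in $V$, with boundary in minimal position with respect to $\d Q \cup \d D_V$. Then one of the following holds.
\begin{enumerate}
\item The curve $\d \Delta$ is isotopic to $\d D_V$.
\item The curve $\d \Delta$ contains a $V$-arc which is a loop.
\item For $Z = X$ or $Z = Y$, the curve $\d \Delta$ contains both a $V$-arc which is a seam with ends in $\d S_Z$, and an arc of $\pi_{S_Z}(\D(U_Z))$.
\end{enumerate}
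The corresponding statement holds for $W$.
\end{lemma}

\begin{proof}
Assume that neither (1) nor (2) holds. The disc $D_V$ cuts $V$ into copies of $U_X$ and $U_Y$. We may assume that $\Delta$ meets $D_V$ only in arcs. Let $E$ be an outermost subdisc of $\Delta$, or $\Delta$ itself if there are no arcs. Say $E$ lies in the copy of $U_X$. By minimal position, $E$ is an essential disc there.

The boundary of this handlebody is the union of $S_X$ and an annulus $J$, which contains $D_V$ and has core $K_X$. The curve $c = \d E$ lies in $\d \Delta$, apart from at most one subarc in $D_V$. By (B3), $c$ meets $K_X$ at least twice, even after isotopy.

The curves $\d S_X$ cut $c$ into arcs. Those in $S_X$ are essential. Those in $J$ which miss $D_V$ are $V$-arcs, and they span $J$ because (2) fails. So at most one arc of $c$ is inessential, namely the one which meets $D_V$, if there is such an arc.

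Call the arcs of $c$ which miss $D_V$ \emph{original}. Pushing an inessential arc across $\d S_X$ merges its two neighbours into one arc, and leaves all other arcs alone. So afterwards there is again at most one arc which is not original, and no other arc can be inessential. We continue until $c$ is in minimal position.

At that point $c$ has at least two arcs in $S_X$ and at least two in $J$, and all but at most one of them are original. An original arc in $J$ is the required seam. An original arc in $S_X$ lies in $\d \Delta$ and belongs to $\pi_{S_X}(\D(U_X))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:strong}]
Suppose that $\Delta \subset V$ and $\Delta' \subset W$ are essential discs with disjoint boundaries. Using geodesic representatives, or parallel copies of them, we may keep the boundaries disjoint and put them in minimal position with respect to $\d Q$, $\d D_V$ and $\d D_W$.

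Apply Lemma \ref{lemma:waves} to both discs. By Lemma \ref{lemma:arcs}, both satisfy (3), with the same choice of $Z$. So an arc of $\pi_{S_Z}(\D(U_Z))$ is disjoint from an arc of $\pi_{S_Z}(\D(U'_Z))$, contradicting (B4).
\end{proof}

\section{Neither side is an open book.}\label{section:book}

From now on we absorb the collar, and write $M = X \cup_T Y$. We start with the obstruction in a closed manifold.

\begin{lemma}\label{lemma:linking}
Let $N$ be a closed manifold satisfying (B1), so that $H_1(N) = (\Z/5)^h$. Then the page $F$ of any open book for $N$ has $b_1(F) > h$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the monodromy. The group $H_1(N)$ is the cokernel of the variation map
\[ \mathrm{var} : H_1(F, \d F) \to H_1(F), \qquad a \mapsto \varphi(a) - a. \]
So $b_1(F) \geq h$. Suppose that equality holds. Then the image of the variation map is $5H_1(F)$, so $\mathrm{var} = 5\theta$ for an isomorphism $\theta$.

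Carrying a relative cycle $a$ once around the open book sweeps out a $2$-chain with boundary $\mathrm{var}(a)$. This chain meets an intermediate page in $a$. So, up to an overall sign, the linking form is
\[ \lambda(x,y) = \tfrac15 \, \langle x, \theta^{-1} y \rangle \in \mathbb{Q}/\Z, \qquad x, y \in H_1(F), \]
where $\langle \, , \rangle$ is the intersection pairing of $H_1(F)$ with $H_1(F, \d F)$. This pairing is unimodular. Therefore the $\F_5$-valued form $5\lambda$ has determinant $\pm 1$ in some basis, and these are squares in $\F_5$.

By (B1), the same form has determinant $\pm 2$ in another basis, and these are not squares. A change of basis multiplies the determinant by a square, so this is impossible.
\end{proof}

\begin{lemma}\label{lemma:book}
No surface isotopic to $H$ meets $X$ or $Y$ in two pages of an open book for that piece.
\end{lemma}

\begin{proof}
By symmetry we may consider $X$. Suppose that, after an isotopy, $H \cap X$ consists of two pages of an open book with binding $C$ and page $F$. Then $V \cap X$ and $W \cap X$ are copies of $F \times I$.

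The curves $H \cap T$ are parallel and essential in $T$. They are non-trivial in $M$, as $T$ is incompressible, so they are essential in $H$. Hence every component of $H \cap Y$ is an essential subsurface of $H$, and has Euler characteristic at least $\chi(H) = -n$.

\medskip\noindent\textbf{Step 1.} \textit{The curves $H \cap T$ are meridians of $X$.}

The page has boundary on both $C$ and $T$. It is not an annulus, as $X$ is not a solid torus. So it contains an essential arc with both ends on $C$. The product of this arc with $I$ gives an essential disc of $V$ contained in $X$, and likewise an essential disc of $W$ contained in $X$. By Lemma \ref{lemma:strong}, it follows that $H \cap Y$ is incompressible in $Y$.

As $Y$ is irreducible with torus boundary, each component of $H \cap Y$ is either essential or a boundary parallel annulus. If all were boundary parallel, then a parallel copy of $T$ would lie in $V$ or $W$, which is impossible. So some component is essential. By Lemma \ref{lemma:slope} its slope is the longitude of $Y$, which is the meridian of $X$.

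\medskip
Filling $X$ along the meridian now gives an open book for $N_X$. Its page $\widehat F$ is obtained by capping off the curves $F \cap T$ with discs.

\medskip\noindent\textbf{Step 2.} \textit{We have $b_1(\widehat F) \leq g_X$.}

Use homology with coefficients in $\F_5$. The map $H_1(V) \to H_1(M)$ is onto, and both spaces have dimension $g$ by (\ref{eq:homology}), so it is an isomorphism. The image of $H_1(X)$ in $H_1(M)$ has dimension $g_X$. Therefore the map
\[ \iota : H_1(F) = H_1(V \cap X) \to H_1(V) \]
has rank at most $g_X$.

Consider the Mayer--Vietoris sequence of $V = (V \cap X) \cup (V \cap Y)$. It shows that $\ker \iota$ lies in the image of $H_1(V \cap T)$, which is spanned by the curves $F \cap T$. The quotient of $H_1(F)$ by these curves is $H_1(\widehat F)$. So $H_1(\widehat F)$ is a quotient of the image of $\iota$, and has dimension at most $g_X$.

\medskip
Step 2 contradicts Lemma \ref{lemma:linking}.
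\end{proof}

All four lemmas listed in Section \ref{section:main} are now proved, and so is Theorem \ref{theorem:twist}.

\section{Flips need not come from open books.}\label{section:flip}

We now fix $a_1, a_2, a_3 \geq 3$ and $e \geq 2$, and prove Theorem \ref{theorem:flip}. Let $P$ be a pair of pants with oriented boundary curves $q_1, q_2, q_3$, and let $f$ be the fiber of $P \times S^1$. Put $e_1 = e_2 = 0$ and $e_3 = e$. The manifold $M$ is obtained from $P \times S^1$ by attaching solid tori $E_i$ with meridians
\[ a_i q_i + (1 + e_i a_i) f. \]

For $\{i,j,k\} = \{1,2,3\}$, let $c_k$ be an arc in $P$ from $q_i$ to $q_j$. Let $V_k$ be a regular neighbourhood of $E_i \cup E_j \cup (c_k \times \{\mathrm{pt}\})$, and let $W_k$ be the closure of its complement. Any two spanning arcs of the annulus $c_k \times S^1$ are isotopic, so $V_k$ does not depend on the product structure on $P \times S^1$.

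Write $S^1$ as the union of two intervals $I$ and $I'$. Up to isotopy,
\begin{equation}\label{eq:vertical}
V_k = (P \times I) \cup E_i \cup E_j, \qquad W_k = (P \times I') \cup E_k.
\end{equation}
These are genus two handlebodies, and they form the usual vertical splittings of $M$. The manifold $M$ is irreducible with non-cyclic fundamental group, so these splittings are irreducible. An irreducible splitting of genus two is strongly irreducible \cite{cg}.

\subsection{The flip.}

\begin{lemma}\label{lemma:flip}
The splitting $(V_3, W_3)$ can be flipped.
\end{lemma}

\begin{proof}
Fix $i$. The curve $q_i + e_i f$ meets the meridian of $E_i$ once. Choose the product structure so that $P$ has this slope on $\d E_i$; this only requires changing its slope on another boundary torus.

Then $\d E_i$ meets $P \times I$ and $P \times I'$ in longitudinal annuli, which are parallel across $E_i$. So an isotopy transfers $E_i$ from the first handlebody in (\ref{eq:vertical}) to the second. It takes $(V_k, W_k)$ to
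\[ \big( (P \times I) \cup E_j, \ (P \times I') \cup E_i \cup E_k \big), \]
which is isotopic to $(W_j, V_j)$. Using $i = 1, 3, 2$ in turn, we obtain isotopies of ordered pairs
\[ (V_3, W_3) \simeq (W_2, V_2) \simeq (V_1, W_1) \simeq (W_3, V_3). \qedhere \]
\end{proof}

The three isotopies use different product structures. They can be chosen to agree when $e = 0$, in which case $P$ is the page of an open book.

\subsection{A pretzel link which is not a closed three-braid.}

Let $L$ be the pretzel link $P(a_1, a_2, a_3, 1, \ldots, 1)$, with $e$ entries equal to $1$.

\begin{lemma}\label{lemma:pretzel}
The unoriented link $L$ is not the closure of a braid on three strands.
\end{lemma}

\begin{proof}
We use the Kauffman bracket \cite{kauffman}, with variable $A$, normalised to be $1$ on the round unknot. Put
\[ \delta = -A^2 - A^{-2}, \qquad y = -A^{-4}, \qquad r = 1 - y + y^2. \]
Then $\delta^4 = (1-y)^4/y^2$ and $\delta^2 - 1 = -r/y$.

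First consider a three-braid $b$ with exponent sum $w$. The bracket of its closure is $A^w J(y)$, where
\[ J(y) = \tau(y) - y - y^{-1}. \]
Here $\tau$ is the trace of $b$ in the reduced Burau representation, in which each generator has eigenvalues $1$ and $y$; see \cite{jones}. Replacing $y$ by $y^{-1}$ replaces the trace of $b$ by the trace of $b^{-1}$. The matrix of $b$ is $2 \times 2$ with determinant $y^w$, so $\tau(y^{-1}) = y^{-w} \tau(y)$. Hence
\begin{equation}\label{eq:braid}
J(y) - y^w J(y^{-1}) = (y + y^{-1})(y^w - 1).
\end{equation}
The right hand side has at most four non-zero coefficients, all equal to $\pm 1$.

Now consider $L$. In the Temperley--Lieb algebra of two horizontal strands, a vertical twist of $m$ crossings has eigenvalues
\[ s_0 = A^m (y^m + \delta^2 - 1)/\delta, \qquad s_1 = A^m (y^m - 1)/\delta. \]
For $m = 1$ these are $A^{-1}y^{-1}$ and $A^{-1}$. The closure of a tangle with eigenvalues $s_0$ and $s_1$ has bracket $(s_0 + (\delta^2-1) s_1)/\delta$. Multiplying eigenvalues, we find that the bracket of $L$ is $\pm A^k \Phi(y)$ for some $k$, where
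\[ \Phi(y) = \frac{\prod_i (r - y^{a_i+1}) - y^{e+2} \, r \prod_i (1 - y^{a_i})}{(1-y)^4}. \]
This is a polynomial of degree $\ell = a_1 + a_2 + a_3 + e \geq 11$. Its reverse is
\[ \Phi^*(y) = y^\ell \Phi(y^{-1}) = \frac{r \prod_i (1 - y^{a_i}) - y^{e+1} \prod_i (1 - y^{a_i-1} r)}{(1-y)^4}. \]
As $a_i \geq 3$ and $e \geq 2$, we have
\[ \Phi = 1 + y + 4y^2 + O(y^3), \qquad \Phi^* = 1 + 3y + 7y^2 + O(y^3). \]

Suppose that $L$ is a closed three-braid. By (\ref{eq:braid}) there is an integer $j$ such that $\Theta = \Phi - y^j \Phi^*$ has at most four non-zero coefficients, all equal to $\pm 1$.

\medskip\noindent\textbf{Case 1.} \textit{$j \leq 0$.} The coefficient of $y^{j+1}$ in $\Theta$ is $-2$ or $-3$, a contradiction.

\medskip\noindent\textbf{Case 2.} \textit{$j \geq 2$.} The coefficient of $y^2$ in $\Theta$ is $3$ or $4$, a contradiction.

\medskip\noindent\textbf{Case 3.} \textit{$j = 1$.} Working modulo $y^5$, we have
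\[ (1-y)^4 \, \Theta \equiv r^3 - yr - (r-1) \Big( y^{e+2} + r \sum_i y^{a_i+1} \Big) \equiv r^3 - yr, \]
because $y$ divides $r - 1$. Dividing by $(1-y)^4$ gives
\[ \Theta = 1 + y^2 - y^4 + O(y^5). \]
But $y^{\ell+1} \Theta(y^{-1}) = -\Theta(y)$. So the coefficients in degrees $\ell - 3$, $\ell - 1$ and $\ell + 1$ are also non-zero. As $\ell \geq 11$, this gives six non-zero coefficients, a contradiction.
\end{proof}

\subsection{There is no open book.}

\begin{proof}[Proof of Theorem \ref{theorem:flip}]
By Lemma \ref{lemma:flip}, it remains to show that $\d V_3$ is not the union of two pages. A page would have Euler characteristic $-1$, so there are two cases.

\medskip\noindent\textbf{Case 1.} \textit{The page is a pair of pants.}

The monodromy is a product of boundary twists, with exponents $k_1, k_2, k_3$. If some $k_i$ is zero, then $M$ is a connected sum of two manifolds of Heegaard genus at most one. This is impossible, as $M$ is irreducible with non-cyclic fundamental group.

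Otherwise $M$ is Seifert fibered over a sphere with cone points of orders $|k_i|$, and $H_1(M)$ has order $|k_1k_2 + k_2k_3 + k_3k_1|$. The base orbifold of $M$ is unique, so after reordering $|k_i| = a_i$. But the order of $H_1(M)$ is
\[ a_1a_2 + a_2a_3 + a_3a_1 + e \, a_1a_2a_3, \]
which is too large.

\medskip\noindent\textbf{Case 2.} \textit{The page is a once-punctured torus.}

The page is the double cover of a disc branched over three points, and every monodromy is the lift of a three-braid. So $M$ has an involution which preserves every page, and whose branch link in the quotient $S^3$ is a closed three-braid. This involution preserves $V_3$ and $W_3$, and is hyperelliptic on their common boundary.

On the other hand, take the product of a reflection of $P$ fixing the three arcs $c_k$ with a reflection of $S^1$. It extends to an involution of $M$ whose branch link is $L$, up to mirror image \cite{montesinos}. We may choose $V_3$ to be invariant. The involution then has six fixed points on $\d V_3$, so it too is hyperelliptic there.

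Two involutions which preserve the sides of a genus two splitting, and are hyperelliptic on its surface, have the same branch link up to homeomorphism of $S^3$ \cite{bh}. So $L$ is a closed three-braid, contradicting Lemma \ref{lemma:pretzel}.
\end{proof}

\end{document}
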